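\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\reg}{\mathrm{reg}}

\title{Rigidity of holomorphic Legendrian singularities\\ via contact flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hwang: a Legendrian singularity whose tangent cone is reduced is contactomorphic to that cone, and a holomorphic family of normal Legendrian singularities is trivial. In each case the contact form restricts to $H\,\rd t$ on a one-parameter family, where $H$ is holomorphic on the ambient space, and the flow of $H$ is the required contactomorphism. For the first theorem the family consists of dilations of the singularity, and $H$ is found by computing an order of vanishing along arcs.
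\end{abstract}

\noindent\textbf{Keywords.} Legendrian singularity, tangent cone, contact Hamiltonian

\noindent\textbf{Mathematics Subject Classification.} 53D10, 58K40, 14B07

\section{Introduction}

A singularity of a complex variety is rarely determined by its tangent cone, and normal singularities often vary in moduli. Hwang \cite{Hw} discovered that Legendrian singularities behave differently in both respects. We derive his two rigidity theorems from one elementary property of contact flows. We first fix the terminology.

\begin{definition}
A \emph{contact manifold} $(M,D)$ is a complex manifold of dimension $2m+1\ge 3$ with a subbundle $D\subset T_M$ which is locally the kernel of a nowhere-vanishing holomorphic $1$-form $\theta$ with $\rd\theta|_D$ nondegenerate. A \emph{contactomorphism} is a biholomorphic map respecting these subbundles. A reduced analytic subvariety $Z\subset M$ of pure dimension $m$, possibly reducible, is \emph{Legendrian} if its nonsingular locus $Z_{\reg}$ is tangent to $D$. A germ of such a subvariety is a \emph{Legendrian singularity}.
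\end{definition}

\begin{notation}\label{n.standard}
Write the points of $\C^{2m+1}$ as $(x,z)$, with $x\in V:=\C^{2m}$ and $z\in\C$, and identify $V$ with the hyperplane $z=0$. Put
\[
\lambda:=\sum_{i=1}^m (x_{m+i}\,\rd x_i-x_i\,\rd x_{m+i}),\qquad
\omega:=\rd\lambda,\qquad \theta:=\lambda-\rd z .
\]
Then $\omega$ is a constant symplectic form on $V$, and
\begin{equation}\label{e.lambda}
\lambda_x(w)=\tfrac12\,\omega(x,w)\qquad\text{for } x,w\in V.
\end{equation}
By Darboux's theorem (\cite{AG}, Chapter 4, Section 1.1), each point of a contact manifold is the origin of a coordinate system in which $D=\ker\theta$. We always work in such coordinates.
\end{notation}

\begin{definition}
A \emph{Lagrangian cone} is a reduced affine cone $Y\subset V$ of pure dimension $m$ such that $\omega$ restricts to zero on $Y_{\reg}$. Since $y\in T_{Y,y}$ for $y\in Y_{\reg}$, equation \eqref{e.lambda} shows that $Y$ is Legendrian in $\C^{2m+1}$. A \emph{Lagrangian cone singularity} is a Legendrian singularity contactomorphic to the germ at $0$ of such a cone.
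\end{definition}

Let $\fm$ be the maximal ideal of $\sO_{\C^{2m+1},0}$ and let $I\subset\fm$ be the ideal of a germ $0\in Z$. The \emph{tangent cone} $TC_{Z,0}\subset\C^{2m+1}$ is the scheme whose ideal $I^*$ is generated by the initial forms of the elements of $I$. The following is Theorem 1.4 of \cite{Hw}, with a slightly more precise conclusion.

\begin{theorem}\label{t.cone}
A Legendrian singularity $0\in Z\subset\C^{2m+1}$ is a Lagrangian cone singularity if and only if $TC_{Z,0}$ is reduced. In that case $TC_{Z,0}$ is a Lagrangian cone in $V$, and there is a germ of contactomorphism $\Phi$, with $\Phi(0)=0$ and $\rd_0\Phi=\mathrm{Id}$, which maps the germ of $Z$ onto the germ of $TC_{Z,0}$.
\end{theorem}

The only earlier proof we know is Hwang's, which has two stages. The first places $Z$ in a hypersurface $z=h$ with $h\in\fm^3$. For this he shows that the tangent cone is Lagrangian, runs an induction on $m$ by means of Cauchy characteristics, and applies Buczy\'nski's correspondence \cite{Bu} between quadrics and infinitesimal automorphisms of projective Legendrian varieties. The second stage flattens the hypersurface. It uses Poincar\'e's linearization theorem, the classification of contact structures on projective space, Hartogs extension and the relative Darboux theorem.

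Our proof, in Section \ref{s.cone}, keeps Hwang's intermediate statement and needs none of these tools. Along an arc of order $n$ in $Z$, the equation $\rd z=\lambda$ forces $z$ to vanish to order greater than $2n$. When the tangent cone is reduced, this gives $h$ at once. The contactomorphism $\Phi$ is then the flow, from $t=1$ to $t=0$, of the explicit Hamiltonian $2t^{-3}h(tx,t^2z)$.

Both steps adapt known ideas. Testing orders of vanishing on arcs is familiar from the theory of integral closure \cite{LT}. Rescaling, and then integrating a vector field that stays regular at $t=0$, is the method of Bursztyn, Lima and Meinrenken \cite{BLM} for Euler-like vector fields; see \cite{HH} for its geometric interpretation and \cite{Me} for a version with weights.

The second theorem concerns families. Let $\Delta\subset\C$ be a neighborhood of $0$ with coordinate $t$.

\begin{definition}\label{d.family}
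Legendrian subvarieties $\{Z_t\subset M,\ t\in\Delta\}$ form a \emph{holomorphic family} if $\sZ:=\bigcup_t Z_t\times\{t\}$ is an analytic subvariety of $M\times\Delta$ of pure dimension $m+1$, and if $\sZ$ is nonsingular and $t|_{\sZ}$ is submersive at the points of $\sS:=\bigcup_t (Z_t)_{\reg}\times\{t\}$.
\end{definition}

Every flat family with reduced Legendrian fibers is of this kind. The condition along $\sS$ is implicit in \cite{Hw}, where the nonsingular loci are differentiated as a family of submanifolds. The following is Theorem 1.5 of \cite{Hw}.

\begin{theorem}\label{t.normal}
Let $\{Z_t\subset M,\ t\in\Delta\}$ be a holomorphic family of normal Legendrian subvarieties and let $p_0\in Z_0$. Then $p_0$ extends to a holomorphic arc $p_t\in Z_t$, defined for $t$ near $0$, such that each germ $p_t\in Z_t$ is contactomorphic to $p_0\in Z_0$.
\end{theorem}

We prove this in Section \ref{s.normal}. The plan is Hwang's: extend a Hamiltonian by normality and integrate it. Compare \cite{SvS} for Lagrangian singularities. Working on the total space $\sZ$ removes the need for normal bundles, jet bundles and the relative Darboux theorem, and it gives the holomorphic dependence of the Hamiltonian on $t$ directly.

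\section{Contact flows along Legendrian families}\label{s.flow}

We begin with a standard fact about vector fields.

\begin{lemma}\label{l.tangent}
Let $X$ be a closed analytic subset of a complex manifold. Let $\xi$ be a holomorphic vector field on the manifold, tangent to $X$ along a dense open subset of $X_{\reg}$. Then every integral curve of $\xi$ that meets $X$ stays in $X$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be local generators of the ideal sheaf of $X$. Each $\xi(f_i)$ vanishes on $X$, so locally $\xi(f_i)=\sum_j a_{ij}f_j$. Along an integral curve, $(f_1,\dots,f_r)$ thus solves a homogeneous linear differential equation. Hence the closed set of times at which the curve lies in $X$ is also open.
\end{proof}

The next proposition is the classical construction of a contact isotopy from a Hamiltonian (see Sections 2.3 and 2.6 of \cite{Ge}). Part (ii) is a time-dependent analogue of Theorem 2.2 (vii) of \cite{Hw}.

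\begin{proposition}\label{p.flow}
Let $H(x,z,t)$ be a holomorphic function on an open set $U\subset\C^{2m+1}\times\C$. There is a holomorphic vector field $\xi=\frac{\partial}{\partial t}+v$ on $U$, with $\rd t(v)=0$, such that
\begin{itemize}
\item[\rm(i)] the local flow of $\xi$ maps the slices $t=\mathrm{const}$ to one another by contactomorphisms;
\item[\rm(ii)] $\xi$ is tangent to every $(m+1)$-dimensional submanifold of $U$ on which $\theta$ and $H\,\rd t$ restrict to the same $1$-form;
\item[\rm(iii)] if $H$ vanishes to order at least $3$ along the axis $\{0\}\times\C$, then $v$ vanishes to order at least $2$ along it.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $D$ as the subbundle $\ker\theta\cap\ker\rd t$ of $T_U$. Since $\rd\theta|_D$ is nondegenerate, the linear equations
\[
\rd t(v)=0,\qquad \theta(v)=H,\qquad \rd\theta(v,w)=-\rd H(w)\quad\text{for all } w\in D
\]
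have a unique solution $v$. Its components are linear combinations of $H$ and the first derivatives of $H$, with holomorphic coefficients. This gives (iii).

Put $\Theta:=\theta-H\,\rd t$ and $K:=\ker\Theta$. As $\rd\Theta=\rd\theta-\rd H\wedge\rd t$, the equations say that $\Theta(\xi)=0$ and $\rd\Theta(\xi,D)=0$. Thus $K=D\oplus\C\xi$, and $\C\xi$ is the kernel of the $2$-form $\rd\Theta|_K$. By Cartan's formula, $\mathrm{Lie}_\xi\Theta=\rd\Theta(\xi,\cdot)$. This form vanishes on $K$, so it is a multiple of $\Theta$. The flow therefore preserves $K$. It also translates $t$, hence preserves $D=K\cap\ker\rd t$. This proves (i).

Let $T$ be a tangent space of a submanifold as in (ii). Then $T\subset K$ and $\rd\Theta|_T=0$. The image of $T$ in the $2m$-dimensional symplectic space $K/\C\xi$ is isotropic, so it has dimension at most $m$. Since $\dim T=m+1$, we get $\xi\in T$.
\end{proof}

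\section{Reduced tangent cones and dilations}\label{s.cone}

This section contains the proof of Theorem \ref{t.cone}. Reducedness enters only through the following proposition.

\begin{proposition}\label{p.cubic}
Let $0\in Z\subset\C^{2m+1}$ be a Legendrian singularity with ideal $I$. If $TC_{Z,0}$ is reduced, then $z\in I+\fm^3$.
\end{proposition}

\begin{proof}
Let $u\neq0$ be a point of $TC_{Z,0}$. Then $[u]$ is a point of the exceptional divisor of the blowup of $Z$ at $0$ (\cite{Mu}, Chapter III, Section 3). The preimage of $\mathrm{Sing}(Z)\cup\{0\}$ is a nowhere dense analytic subset of the blowup, so by curve selection there is a holomorphic arc that starts at $[u]$ and otherwise avoids it. Projecting to $Z$ and rescaling the parameter, we obtain an arc
\[
(x(s),z(s))=s^nu+O(s^{n+1}),\qquad n\ge1,
\]
which lies in $Z_{\reg}$ for $s\ne0$. Write $x(s)=s^ny(s)$ with $y$ holomorphic. The form $\theta$ vanishes on the arc and $\omega(y,y)=0$, so \eqref{e.lambda} gives
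\[
z'=\tfrac12\,\omega(x,x')=\tfrac12\,s^{2n}\,\omega(y,y').
\]
Therefore
\begin{equation}\label{e.order}
z(s)=O(s^{2n+1}).
\end{equation}

Now suppose that $z\in I+\fm^k$, where $k=1$ or $2$. Choose a homogeneous polynomial $P$ of degree $k$ with $z\equiv P$ modulo $I+\fm^{k+1}$. On the arc above,
\[
z(s)=P(u)\,s^{kn}+O(s^{kn+1}),
\]
so $P(u)=0$ by \eqref{e.order}. As $u$ is arbitrary and $I^*$ is radical, the Nullstellensatz gives $P\in I^*$. A nonzero homogeneous element of $I^*$ is the initial form of an element of $I$. Hence $P\in I+\fm^{k+1}$, and so $z\in I+\fm^{k+1}$. Starting from $z\in\fm$ and applying this twice, we obtain $z\in I+\fm^3$.
\end{proof}

We also need the observation, made in Lemma 3.3 of \cite{Hw}, that Legendrian germs inside $V$ are cones.

\begin{lemma}\label{l.hyperplane}
Let $0\in Y$ be a Legendrian singularity contained in $V$. Then $TC_{Y,0}$ is a Lagrangian cone, in particular reduced, and $Y$ is its germ at $0$.
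\end{lemma}

\begin{proof}
The form $\lambda=\theta|_V$ restricts to zero on $Y_{\reg}$, hence so does $\omega$. For $y\in Y_{\reg}$, the subspace $T_{Y,y}\subset V$ is thus Lagrangian. By \eqref{e.lambda} it is $\omega$-orthogonal to $y$, so it contains $y$. Lemma \ref{l.tangent}, applied to the radial vector field, gives $sy\in Y$ for all $y\in Y$ near $0$ and $0<s\le1$.

If $f$ vanishes on $Y$, expanding $f(sy)=0$ in powers of $s$ shows that every homogeneous part of $f$ vanishes on $Y$. So the ideal of $TC_{Y,0}$ is the ideal of all polynomials vanishing on $Y$, which is radical, and its zero set has germ $Y$ at $0$. This cone is Lagrangian because its germ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cone}]
The tangent cone is a biholomorphic invariant. By Lemma \ref{l.hyperplane}, it is therefore reduced for a Lagrangian cone singularity.

Conversely, let $TC_{Z,0}$ be reduced. By Proposition \ref{p.cubic}, there is $h\in\fm^3$ such that $z=h$ on $Z$. Represent $Z$ and $h$ on a small ball $B$ around $0$, and set
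\[
\delta(x,z,t):=(tx,t^2z),\qquad U:=\delta^{-1}(B),\qquad g(x,z,t):=t^{-3}h(tx,t^2z).
\]
The open set $U$ contains the axis $\{0\}\times\C$. Because $h\in\fm^3$, the function $g$ is holomorphic on all of $U$, including $t=0$, and vanishes to order at least $3$ along the axis.

Consider the family of dilations
\[
\sZ^*:=\delta^{-1}(Z)\cap\{t\neq0\}\ \cong\ Z\times\C^*,
\]
a closed analytic subset of $U\cap\{t\ne0\}$. The equation $z=h$ on $Z$ becomes
\begin{equation}\label{e.ztg}
z=t\,g\qquad\text{on }\sZ^*.
\end{equation}
Since $Z$ is Legendrian, the form
\[
\delta^*\theta=t^2\lambda-\rd(t^2z)=t^2\theta-2tz\,\rd t
\]
restricts to zero on $\sZ^*_{\reg}$. By \eqref{e.ztg}, this says that $\theta=2g\,\rd t$ there. Hence the vector field $\xi=\frac{\partial}{\partial t}+v$ given by Proposition \ref{p.flow} for $H=2g$ is tangent to $\sZ^*_{\reg}$.

As $v$ vanishes along the axis, the axis is an integral curve of $\xi$. The flow from $t=1$ to $t=0$ along the real segment is therefore defined near $(0,1)$. It gives a germ of contactomorphism $\Phi$ of $\C^{2m+1}$ fixing $0$. Moreover $\rd_0\Phi=\mathrm{Id}$, because the first derivatives of $v$ also vanish along the axis.

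Let $p\in Z$ be near $0$. By Lemma \ref{l.tangent}, the trajectory from $(p,1)$ to $(\Phi(p),0)$ stays in $\sZ^*$ while $t>0$. Letting $t\to0$ in \eqref{e.ztg}, we find $z(\Phi(p))=0$. So the Legendrian germ $Y:=\Phi(Z)$ lies in $V$. By Lemma \ref{l.hyperplane}, it is the germ of the Lagrangian cone $TC_{Y,0}=\rd_0\Phi(TC_{Z,0})=TC_{Z,0}$.
\end{proof}

\section{Families of normal Legendrian singularities}\label{s.normal}

We turn to Theorem \ref{t.normal}, with $\sS\subset\sZ$ as in Definition \ref{d.family}. We use three basic facts (Chapters 7 and 8 of \cite{GR}): normalization is a finite map; the singular locus of a normal complex space has codimension at least $2$; and holomorphic functions on a normal complex space extend across analytic subsets of codimension at least $2$. The next lemma is a variant of Hironaka's lemma (cf.\ Lemma III.9.12 of \cite{Ha}).

\begin{lemma}\label{l.extend}
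In the setting of Theorem \ref{t.normal}, every holomorphic function on $\sS$ is, near $o:=(p_0,0)$, the restriction of a holomorphic function on a neighborhood of $o$ in $M\times\Delta$.
\end{lemma}

\begin{proof}
The set $\sZ\setminus\sS$ consists exactly of the points where $\sZ$ is singular or $t|_{\sZ}$ is not submersive, so it is analytic by the Jacobian criterion. Its fibers $\mathrm{Sing}(Z_t)$ have dimension at most $m-2$, so it has codimension at least $2$ in $\sZ$.

Let $A:=\sO_{\sZ,o}$. Let $A'\supset A$ be the ring of germs at $o$ of holomorphic functions on the sets $\sS\cap W$, where $W$ runs over the neighborhoods of $o$. Such functions extend to the normalization $\nu:\widetilde{\sZ}\to\sZ$. Thus $A'=(\nu_*\sO_{\widetilde{\sZ}})_o$ is a finite $A$-module.

Let $b\in A'$. As $Z_0$ is normal, the restriction of $b$ to $\sS\cap\{t=0\}=(Z_0)_{\reg}$ extends to $Z_0$ near $p_0$. So some $c\in A$ has the same restriction as $b$. Since $t$ is a submersion on $\sS$, we have $(b-c)/t\in A'$. Hence $A'=A+tA'$, and $A'=A$ by Nakayama's lemma.
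\end{proof}

\begin{proof}[Proof of Theorem \ref{t.normal}]
We may assume that $M$ is open in $\C^{2m+1}$ and $D=\ker\theta$. The form $\theta|_{\sS}$ vanishes on the fibers of the submersion $t:\sS\to\Delta$, so it equals $a\,\rd t$ for a holomorphic function $a$ on $\sS$. Extend $a$ to a holomorphic function $H$ near $o$ by Lemma \ref{l.extend}.

The vector field $\xi$ of Proposition \ref{p.flow} is tangent to $\sS$, which is dense in $\sZ$. By Lemma \ref{l.tangent}, its flow preserves $\sZ$ in both directions of time. For small $t$, the flow from the slice over $0$ to the slice over $t$ is therefore a contactomorphism $\Phi_t$ carrying the germ of $Z_0$ at $p_0$ onto the germ of $Z_t$ at $p_t:=\Phi_t(p_0)$. The point $p_t$ depends holomorphically on $t$, because $\xi$ is holomorphic.
\end{proof}

\end{document}
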